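\documentclass{article}
\usepackage{times,amssymb,amsmath,amsthm,booktabs,natbib}
\usepackage[total={6in, 8in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newcommand{\real}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\title{Acyclic preferences and the convergence of multiplicative weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In an ordinal potential game, every sequence of profitable deviations ends at a pure Nash equilibrium. Whether no-regret learning also finds an equilibrium has been understood for exact potential games, but not for this larger class. We answer the question for the multiplicative weights algorithm (Hedge), and the answer is a sharp threshold. Under a mild regularity condition on the learning rate $\eta_t$, Hedge converges almost surely in every nondegenerate ordinal potential game \emph{if and only if} $\limsup_t \eta_t\log\log t=\infty$. Thus every constant rate converges, and so do some no-regret schedules, while the standard rate $t^{-1/2}$ can cycle forever. The counterexample is an explicit three-player game. It is built from the \emph{local sources} of Biggar and Papadimitriou, which let learners move between profiles that no improvement path connects. We show that such moves can be made self-correcting and joined into a cycle. From the same gadget we obtain an open set of $2\times2\times2$ ordinal potential games in which an open set of replicator trajectories stays away from every Nash equilibrium.
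\end{abstract}

\section{Introduction}

If no sequence of profitable deviations can return to where it began, must learning come to rest? The games with this property are, ties aside, the \emph{ordinal potential games} of \citet{MS96a}. Equivalently, they are the games whose \emph{preference graph} is acyclic \citep{BS25}. They include the potential games, and hence the congestion games. Unlike potential games, they form an open set, and membership depends only on how the players rank their options.

For fictitious play, convergence on this class was conjectured in the 1990s \citep{MS96b,MSela97}. \citet{Berger07a,Berger07b} proved it for nondegenerate two-player games, under alternating and continuous-time updating. The corresponding question for no-regret learning concerns the multiplicative weights algorithm, or \emph{Hedge} \citep{FS97}, and its continuous-time limit, the \emph{replicator dynamic}.

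\begin{ques}\label{q:hedge}
Does Hedge converge to a Nash equilibrium in every nondegenerate ordinal potential game?
\end{ques}

\begin{ques}\label{q:rep}
In a generic ordinal potential game, does the replicator approach the Nash equilibria from almost every starting point?
\end{ques}

There is good evidence for a positive answer. Such results hold in congestion and potential games \citep{KPT09,HCM17}. Moreover, in a nondegenerate ordinal potential game the only minimal attractors of the replicator are the pure equilibria \citep{BS23}, and this extends to other regularized dynamics \citep{ALM26}. But the first group of results needs a cardinal potential, and the second does not say that typical trajectories reach an attractor. To our knowledge, both questions have remained open.

\subsection*{Our contributions}

We answer both questions. For Hedge, the answer depends on how quickly the learning rate $\eta_t$ decays. Call a positive schedule \emph{regular} if $\eta_t$ is nonincreasing and $t^\beta\eta_t$ is nondecreasing for some $\beta<1$. This covers constant rates and all rates $t^{-\beta}$ with $0<\beta<1$.

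\begin{thm}\label{thm:main}
Let $(\eta_t)$ be a regular schedule.
\begin{enumerate}
\item If $\limsup_t\eta_t\log\log t=\infty$, then in every nondegenerate ordinal potential game, with any number of players, Hedge converges almost surely to a pure Nash equilibrium.
\item Otherwise, there is a nondegenerate $3\times3\times3$ ordinal potential game in which, with positive probability, the mixed profiles of Hedge eventually stay a fixed distance from the set of Nash equilibria.
\end{enumerate}
\end{thm}

Hedge has no regret whenever $\eta_t\to0$ and $t\eta_t\to\infty$ \citep{CBL06}. So $\eta_t=(\log\log(t+15))^{-1/2}$ gives a no-regret algorithm that converges on the whole class, whereas the regret-optimal rate $t^{-1/2}$ does not. Part 1 allows arbitrarily large constant rates, which appears to be new even for congestion games.

The answer to Question~\ref{q:rep} is no. Theorem~\ref{thm:rep} gives an open set of $2\times2\times2$ counterexamples.

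Both negative results come from an idea of \citet{BP25}. In disproving a conjecture about sink equilibria, they exhibited a three-player subgame in which the replicator leads from a source to a sink, although the preference graph has no path between them. They used this move once, to connect two sink equilibria. We need it to succeed infinitely often in the presence of sampling noise, and each success requires all three players to switch at nearly the same time. Our main step is to choose payoffs for which each move \emph{improves} the synchronization of the next.

\subsection*{Related work}

\citet{KPT09} analyze multiplicative weights with a small rate in congestion games, and \citet{HCM17} treat decreasing steps in generic potential games. When players update with \emph{expected} payoffs, a large constant rate can produce chaos even in congestion games \citep{PPP17}. Theorem~\ref{thm:main} shows that, in nondegenerate games, this does not persist once actions are sampled. Convergence in potential games can be extremely slow \citep{APPS26}, and we make no claim about speed. \citet{COP13} obtain approximate convergence for several dynamics in games close to a potential game.

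The use of the preference graph to predict learning was proposed by \citet{PP19}. \citet{BP26} characterize the stable cycles that follow its arcs, and \citet{ALM26} study what it determines about regularized learning.

Several of our ingredients have precedents. The proof of part 1 adapts the argument of \citet{MAS09} for fictitious play with inertia: with positive probability, the players move one at a time. Hedge has no built-in inertia, so we must compute the cost of imitating it. The form of the threshold recalls the cooling condition of \citet{Hajek88}. \citet{FY98} used simultaneous switches to make fictitious play cycle in a coordination game. On its diagonal, our example is the unstable Rock-Paper-Scissors cycle of \citet{GH95}, with modified transitions. Theorem~\ref{thm:rep} uses a mechanism for invariant tori studied by \citet{Broer81}.

\subsection*{Preliminaries}

A game has $N$ players, finite strategy sets $S_i$, profiles $Z=\prod_iS_i$, and payoffs $u_i:Z\to\real$. We write $(b;a_{-i})$ for the profile $a$ with player $i$'s strategy replaced by $b$. The game is \emph{nondegenerate} if $u_i(b;a_{-i})\ne u_i(a)$ whenever $b\neq a_i$. Its \emph{preference graph} has an arc from $a$ to $(b;a_{-i})$ when $u_i(b;a_{-i})>u_i(a)$. A nondegenerate game is an \emph{ordinal potential game} if some function on $Z$ strictly increases along every arc. The sinks of the graph are the pure Nash equilibria (PNEs).

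Under \emph{Hedge}, each player keeps a score for each strategy, starting from $U^i_1=0$. In round $t$ the players independently draw $a^i_t$ from $x^i_t$ and then update:
\[
x^i_t(b)=\frac{\exp(\eta_tU^i_t(b))}{\sum_{b'}\exp(\eta_tU^i_t(b'))},
\qquad
U^i_{t+1}(b)=U^i_t(b)+u_i(b;a^{-i}_t).
\]
Let $\F_t$ be the history before round $t$. Multiplying the payoffs by $\theta>0$ has the same effect as multiplying the schedule by $\theta$. A regular schedule satisfies
\begin{equation}\label{eq:reg}
(t/n)\,\eta_t\le\eta_n\le\eta_t\quad(n\ge t),\qquad t\eta_t\ge\eta_1t^{1-\beta}.
\end{equation}

The \emph{replicator dynamic} is $\dot x^i(b)=x^i(b)\bigl(u_i(b;x^{-i})-u_i(x)\bigr)$, with payoffs extended multilinearly. Every Nash equilibrium is one of its rest points.

Two longer proofs are deferred to the appendix.

\section{Cycling against the preference graph}

\subsection{Local sources and a cycle of cubes}

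Consider three players who each choose between an old and a new strategy. In the gadget of \citet{BP25}, the advantage of the new strategy is $1$, $-1$ or $1$ when zero, one or two of the other players have adopted it. The all-old profile is a source of this cube and the all-new profile is a sink. No path joins them, because once one player has moved, nobody wants to follow. Yet if everyone adopts with the same probability $w$, the advantage is $(2w-1)^2\ge0$, and the diagonal carries the players across.

We change the last advantage from $1$ to $4$ and join three such cubes in a ring. Let $G$ be the symmetric three-player game with strategies $\mathbb Z_3$ and the following payoffs, for each $k\in\mathbb Z_3$.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & \multicolumn{3}{c}{own strategy}\\
opponents play & $k$ & $k+1$ & $k+2$\\
\midrule
$\{k,k\}$ & $0$ & $1$ & $-4$\\
$\{k,k+1\}$ & $0$ & $-1$ & $-14$\\
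\bottomrule
\end{tabular}
\end{center}
Suppose a player's opponents use only $k$ and $k+1$, choosing $k+1$ with probabilities $w$ and $w'$. The advantages of $k+1$ and of $k+2$ over $k$ are then, respectively,
\begin{equation}\label{eq:fg}
f(w,w')=1-2w-2w'+7ww',\qquad g(w,w')=-4-10w-10w'+29ww'.
\end{equation}
Put $\varphi(w)=f(w,w)=1-4w+7w^2$, and note that $\varphi\ge3/7$. Let $\Gamma$ be the closed loop of profiles in which all three players use the same mixture of $k$ and $k+1$, for some $k$.

\begin{lem}\label{lem:game}
$G$ is a nondegenerate ordinal potential game, and $\Gamma$ contains no Nash equilibrium.
\end{lem}
\begin{proof}
Assign the values $3,2,1,0$ to profiles of the forms $\{k,k,k+1\}$, $\{k,k,k\}$, $\{k,k,k+2\}$ and $\{0,1,2\}$. Against $\{k,k\}$, the strategies $k,k+1,k+2$ give the values $2,3,1$. Against $\{k,k+1\}$ they give $3,1,0$. Both orders agree with the table.

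At any point of $\Gamma$ there is a $k$ such that everyone plays $k+1$ with a probability $w<1$, and $k$ otherwise. Since $\varphi(w)>0$, this is not an equilibrium.
\end{proof}

The three unanimous profiles have equal potential, so none is reachable from another in the preference graph. We will show that Hedge nevertheless travels around $\Gamma$.

\subsection{Crossing a cube synchronizes the players}

Given a \emph{base} $k$, describe the scores by
\[
p^i=U^i(k+1)-U^i(k),\qquad q^i=U^i(k+2)-U^i(k).
\]
Passing to base $k+1$ replaces $(p,q)$ by $(q-p,-p)$. We measure disagreement between the players by the \emph{spread}
\[
D(p,q)=\max_{i,j}\ \max\bigl\{|p^i-p^j|,\ \tfrac32|q^i-q^j|\bigr\}.
\]
While $k+2$ is too far behind to be played, the rescaled scores $(\zeta,\chi)$ approximately follow
\begin{equation}\label{eq:ode}
\dot\zeta_i=f(w_j,w_l),\qquad \dot\chi_i=g(w_j,w_l),\qquad w_i=\sigma(\zeta_i),
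\end{equation}
where $\{i,j,l\}=\{1,2,3\}$ and $\sigma(\zeta)=1/(1+e^{-\zeta})$. The next lemma is the reason for our choice of payoffs.

\begin{lem}\label{lem:cross}
There are $\delta_0,K_0>0$ with the following property. Let $K\ge K_0$, and take a solution of \eqref{eq:ode} with $|\zeta_1(0)+K|\le1$ and initial spread $D_0\le\delta_0$. Then $\zeta_1$ reaches $K$ at a time $T\le6K+3$. Until then $|\zeta_i-\zeta_j|=O(D_0)$, with an absolute constant. At time $T$,
\[
D(\chi-\zeta,-\zeta)\le\tfrac45D_0 .
\]
\end{lem}
\begin{proof}
Fix $i\ne j$, and let $P=\zeta_i-\zeta_j$ and $Q=\chi_i-\chi_j$. By \eqref{eq:fg},
\[
\dot P=-(w_i-w_j)(7w_l-2),\qquad \dot Q=-(w_i-w_j)(29w_l-10).
\]
Write $w=w_1$ and $\Delta=\max_{i,j}|\zeta_i-\zeta_j|$. Suppose $\Delta$ is below a small absolute constant. Since $|(\log\sigma')'|\le1$,
\[
w_i-w_j=P\,w(1-w)(1+O(\Delta)),\qquad w_l=w+O(\Delta),\qquad \dot\zeta_1=\varphi(w)+O(\Delta)\ge\tfrac13 .
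\]
Hence $w$ is increasing, and we may use it as the independent variable:
\[
\frac{dP}{dw}=-P\Bigl(\frac{\varphi'(w)}{2\varphi(w)}+O(\Delta)\Bigr),\qquad
\frac{dQ}{dw}=-P\Bigl(\frac{29w-10}{\varphi(w)}+O(\Delta)\Bigr).
\]
As $w$ ranges within $(0,1)$, the first equation lets $|P|$ grow by at most a constant factor. For small $\delta_0$, the assumption on $\Delta$ therefore persists, $\Delta=O(D_0)$, and $T\le3(2K+1)$.

Let $\epsilon=D_0+e^{-K}$. The variable $w$ runs from $O(e^{-K})$ to $1-O(e^{-K})$, so integration gives $P=P_0\,\varphi(w)^{-1/2}(1+O(\epsilon))$. We have $\varphi(1)=4$ and
\[
\int_0^1(29w-10)\,\varphi^{-3/2}\,dw=\Bigl[-(4w+3)\,\varphi^{-1/2}\Bigr]_0^1=-\tfrac12 .
\]
Thus at time $T$,
\[
P=P_0\bigl(\tfrac12+O(\epsilon)\bigr),\qquad Q=Q_0+P_0\bigl(\tfrac12+O(\epsilon)\bigr).
\]
In the new base the differences are $(Q-P,-P)=(Q_0,-P_0/2)+O(\epsilon)P_0$. Since $|Q_0|\le\frac23D_0$ and $|P_0|\le D_0$, the new spread is at most $(\frac34+O(\epsilon))D_0$.
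\end{proof}

\subsection{Hedge follows the cycle}

Between crossings the players almost always play unanimously, and unanimous rounds leave the spread unchanged. We monitor the process at moments when both unplayed strategies are far behind.

\begin{defn}[Checkpoints]
Fix $\delta>0$. Round $t$ is a \emph{checkpoint for $k$} if, in base $k$ and with $R=-p^1_t$,
\[
R/2\le t\le R,\qquad |q^1_t+R|\le R/100,\qquad D(p_t,q_t)\le\delta/\eta_t .
\]
\end{defn}

Let $2\rho>0$ be the distance from $\Gamma$ to the set of Nash equilibria of $G$.

\begin{lem}\label{lem:lap}
There are absolute constants $\delta,c,C>0$ such that the following holds for every regular schedule with $\eta_t\to0$ and all sufficiently large $t$. If $t$ is a checkpoint for $k$, then with conditional probability at least $1-Ce^{-c/\eta_t}$ the process reaches a checkpoint for $k+1$ at a stopping time $t'\in[2t,6t]$, and:
\begin{enumerate}
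\item $x_n$ is within $\rho$ of $\Gamma$ for $t\le n<t'$;
\item all but $C/\eta_t$ of the profiles played in these rounds are unanimous.
\end{enumerate}
\end{lem}
\begin{proof}[Sketch; full proof in the appendix]
The players play $k$ for about $R$ rounds, cross the cube in $O(1/\eta_t)$ rounds, and then play $k+1$ for about $R$ rounds. The crossing contracts the spread by Lemma~\ref{lem:cross}. Only $O(1/\eta_t)$ rounds contribute noise to the spread. Undoing the contraction would take a fluctuation of order $1/\eta_t$, which has probability $e^{-\Omega(1/\eta_t)}$.
\end{proof}

We can now prove part 2 of Theorem~\ref{thm:main}, in a more precise form.

\begin{thm}\label{thm:neg}
Let $(\eta_t)$ be regular with $\limsup_t\eta_t\log\log t<\infty$. For all sufficiently small $\theta>0$, Hedge in the game $\theta G$ has positive probability of the following event: $x_t$ is at distance at least $\rho$ from every Nash equilibrium for all large $t$, and the fraction of rounds in which a PNE is played tends to zero. If $\eta_t\log\log t\to0$, we may take $\theta=1$.
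\end{thm}
\begin{proof}
Absorb $\theta$ into the schedule. We may then assume that $\eta_t\le c/(2\log\log t)$ for large $t$. The failure probability in Lemma~\ref{lem:lap} is at most $C/(\log t)^2$.

Every finite sequence of profiles has positive probability. Suppose that the first $12n$ rounds are unanimous, with $0$, $1$ and $2$ played $5n$, $n$ and $6n$ times. Every player then has scores $(2n,-19n,-19n)$. So $t_0=12n+1$ is a checkpoint for $0$, with $R=21n$ and spread zero.

Apply Lemma~\ref{lem:lap} repeatedly. The $j$th subsequent checkpoint comes no earlier than round $2^jt_0$. Conditional on the opening, the probability that some application fails is therefore at most
\[
\sum_{j\ge0}\frac{C}{(\log t_0+j\log2)^2},
\]
which is less than $1$ for large $n$.

If no application fails, then $x_t$ is within $\rho$ of $\Gamma$ for all $t\ge t_0$. Also, only $C/\eta_t=o(t)$ rounds between a checkpoint $t$ and the next are not unanimous, and no unanimous profile is a PNE.
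\end{proof}

\subsection{An open set of games for the replicator}

The game $G$ relies on its symmetry. For the replicator, we can dispense with symmetry by returning to the original gadget of \citet{BP25}. With strategies $s_i=\pm1$, that gadget has the preference graph of the potential $s_1s_2s_3$, and a degenerate rest point at its center. We perturb it so that trajectories near the center circulate.

\begin{thm}\label{thm:rep}
There is a nonempty open set of $2\times2\times2$ games, all nondegenerate and all with ordinal potential $s_1s_2s_3$, with the following property. In each game, the replicator trajectories from a nonempty open set of interior points stay a fixed distance from the set of Nash equilibria forever.
\end{thm}
\begin{proof}[Sketch; full proof in the appendix]
Take $u_i=s_ih_i$, where
\begin{equation}\label{eq:h}
\begin{aligned}
h_1&=s_2s_3+3\varepsilon(s_3-s_2)-\varepsilon^4,\\
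h_2&=s_1s_3+3\varepsilon(s_1-s_3)-\varepsilon^4,\\
h_3&=s_1s_2+\varepsilon(s_1-s_2)-\varepsilon^4 .
\end{aligned}
\end{equation}
At pure profiles the quadratic terms dominate, and they determine the graph. Near the center the linear terms dominate, and they generate a rotation. Averaging over this rotation gives a planar flow with closed orbits. Moser's twist theorem then yields an invariant torus that traps an open set, in this game and in all nearby games.
\end{proof}

\section{Slowly decaying rates converge}

\subsection{Understanding the threshold}

The cycle in $G$ survives because the players switch together. At each crossing, sampling noise separates them with probability $e^{-\Theta(1/\eta_t)}$, and there are only $\Theta(\log t)$ crossings before round $t$. This is the origin of the double logarithm.

We now show that no nondegenerate ordinal potential game is harder. From any history, the players can walk along the preference graph, one at a time, all the way to a PNE. The walk multiplies the elapsed time by at most a constant. However many rounds it lasts, its probability is at least $e^{-O(1/\eta_t)}$.

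Fix a nondegenerate ordinal potential game and a regular schedule. Let
\[
M=\max_{i,a,a'}|u_i(a)-u_i(a')|,\qquad \kappa=\min_{i,\,a,\,b\ne a_i}|u_i(b;a_{-i})-u_i(a)|>0 .
\]

\begin{lem}\label{lem:steer}
There are an integer $\Lambda\ge1$ and a constant $C_1$ such that, for every $t$ and every history $\F_t$, the following event has conditional probability at least $\exp(-C_1/\eta_{2\Lambda t})$. A single PNE $a^*$ is played in all rounds $\Lambda t\le n<2\Lambda t$, and
\[
U^i_{\Lambda t}(b)-U^i_{\Lambda t}(a^*_i)\le M\qquad\text{for all } i \text{ and } b .
\]
\end{lem}
\begin{proof}
We define one sequence of profiles for the rounds $t\le n<2\Lambda t$, and bound its probability. Start from a profile $a$ in which each player uses a strategy of highest score. Write $d(i,b)=U^i(b)-U^i(a_i)$. Before each round, apply the following rule for as long as possible:
\begin{quote}
if $u_i(b;a_{-i})>u_i(a)$ and $d(i,b)\ge0$ for some $i$ and $b$, replace $a_i$ by $b$.
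\end{quote}
Then let the players play $a$. Each replacement follows an arc, so there are fewer than $|Z|$ replacements in total. Call a maximal block of rounds with the same profile a \emph{run}.

\emph{The bound $d(i,b)\le M$ always holds.} It holds initially, and a replacement does not increase any $d(i,b)$. When $a$ is played, $d(i,b)$ decreases if $b$ is a worse reply than $a_i$. If $b$ is a better reply, then $d(i,b)$ was negative before the round and grows by at most $M$.

\emph{A PNE is reached by round $\Lambda t$.} Suppose a run begins in round $n$ at a profile that is not a PNE. Some better reply has $d(i,b)\ge-Mn$ and gains at least $\kappa$ per round. The run therefore lasts at most $(1+M/\kappa)n$ rounds. So any integer $\Lambda\ge(2+M/\kappa)^{|Z|}$ suffices. At a PNE the rule never applies again.

\emph{The probability of the sequence.} Given that the sequence has been followed so far, player $i$ follows it in round $n$ with probability
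\[
\Bigl(1+\sum_{b\ne a_i}e^{\eta_nd(i,b)}\Bigr)^{-1}\ \ge\ \exp\Bigl(-\sum_{b\ne a_i}e^{\eta_nd(i,b)}\Bigr).
\]
Let $\underline\eta=\eta_{2\Lambda t}$. Since $d\le M$, we have $\eta_nd\le\eta_1M+\underline\eta(d-M)$. Within one run, each $d(i,b)$ with $b\neq a_i$ is an arithmetic progression bounded above by $M$. By nondegeneracy, its step has absolute value at least $\kappa$. Hence
\[
\sum_{n\text{ in the run}}e^{\eta_nd(i,b)}\le\frac{e^{\eta_1M}}{1-e^{-\kappa\underline\eta}}\le\frac{e^{\eta_1M}(\eta_1+1/\kappa)}{\underline\eta}.
\]
Summing over all pairs $(i,b)$ and at most $|Z|$ runs proves the lemma.
\end{proof}

\subsection{Convergence to a pure equilibrium}

The following is part 1 of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:pos}
Let $(\eta_t)$ be regular with $\limsup_t\eta_t\log\log t=\infty$. In every nondegenerate ordinal potential game, almost surely there is a PNE $a^*$ such that $a_t=a^*$ for all large $t$ and $x_t\to a^*$.
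\end{thm}
\begin{proof}
Let $t_j=(2\Lambda)^j$, and let $E_j\in\F_{t_{j+1}}$ be the event of Lemma~\ref{lem:steer} for $t=t_j$. Then
\[
\Pr(E_j\mid\F_{t_j})\ge\exp(-C_1/\eta_{t_{j+1}}).
\]
Since $\eta_t$ is nonincreasing and $\log\log t_{j+1}=\log j+O(1)$, the hypothesis gives $\limsup_j\eta_{t_j}\log j=\infty$. So for infinitely many $J$ we have $\exp(-C_1/\eta_{t_J})\ge J^{-1/2}$. For such $J$, monotonicity shows that the lower bounds for $j=0,\dots,J-1$ sum to at least $J^{1/2}$. The series diverges, and by the conditional Borel--Cantelli lemma, infinitely many $E_j$ occur almost surely.

Suppose $E_j$ occurs, with equilibrium $a^*$. For as long as $a^*$ continues to be played, every $b\ne a_i^*$ satisfies
\[
U^i_n(b)-U^i_n(a_i^*)\le M-\kappa(n-\Lambda t_j)\le M-\kappa n/2\qquad(n\ge t_{j+1}).
\]
The conditional probability that anyone ever leaves $a^*$ is therefore at most
\[
e^{\eta_1M}\sum_i|S_i|\sum_{n\ge t_{j+1}}e^{-\kappa n\eta_n/2}.
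\]
By \eqref{eq:reg}, this tends to zero as $j\to\infty$.

Let $A$ be the event that play is eventually constant at a PNE. We have shown that, almost surely, $\Pr(A\mid\F_n)\ge1/2$ for infinitely many $n$. By L\'evy's zero--one law, $A$ has probability one. On $A$, the score of every other strategy falls behind linearly. Since $t\eta_t\to\infty$, it follows that $x_t\to a^*$.
\end{proof}

\section{Conclusions and open problems}

An acyclic preference graph guarantees the convergence of Hedge exactly when the players keep enough randomness to break their synchrony. Below the threshold $1/\log\log t$, local sources can keep them cycling forever. For the replicator, convergence fails on an open set of games. Three questions remain.

\paragraph{Generic games.} The threshold is sharp for the class of all nondegenerate ordinal potential games. Our counterexample for Hedge is symmetric, however, and our open set of counterexamples concerns only the replicator. We do not know whether Hedge with rate $t^{-1/2}$ converges in almost every ordinal potential game.

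\paragraph{Two players.} Both counterexamples use three players. In a two-player subgame a source always has a path to a sink \citep{BP25}, so the cube has no direct analogue. Theorem~\ref{thm:pos} covers two players, but faster decay and the replicator remain open in that case.

\paragraph{Ties and bandit feedback.} Lemma~\ref{lem:steer} needs every score difference to move in every round, and needs players to know the payoffs of strategies they did not use. It would be interesting to remove either assumption.

\appendix
\section{Omitted proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:lap}}]
We choose three constants in order: a small $\gamma>0$, a small $\delta>0$, and a large $K$. The constants in $O(\cdot)$ are absolute. The notation $o(\cdot)$ refers to $t\to\infty$ with $\gamma,\delta,K$ and the schedule fixed, uniformly over checkpoints.

All scores are integers, so $R$ is an integer. Put
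\[
\eta=\eta_t,\qquad \lambda=\eta_{t+R},\qquad m=\gamma\delta/\eta .
\]
By \eqref{eq:reg}, we have $\eta/3\le\lambda\le\eta$, and $\eta/6\le\eta_n\le\eta$ for $t\le n\le6t$. Also $1/\eta=o(R)$.

We use the following tail bound. If adapted events have conditional probabilities summing to at most $m/4$ up to a stopping time, then more than $m$ of them occur by that time with probability at most $e^{-m/2}$. This is Markov's inequality for the supermartingale $\exp\bigl(\text{count}-(e-1)\sum\text{probabilities}\bigr)$.

\medskip\noindent\emph{Stage 1: approaching the cube.}
Work in base $k$, and let $t_1=t+R-\lceil K/\lambda\rceil$. Call a round in $[t,t_1)$ \emph{stray} if its profile is not $(k,k,k)$. A round that is not stray adds $(1,-4)$ to every $(p^i,q^i)$. A stray round changes each coordinate by $O(1)$. So, until there have been more than $m$ stray rounds,
\[
p^i_n=-(t+R-n)+O(\delta/\eta),\qquad q^i_n\le-R/2 .
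\]
Round $n$ is then stray with conditional probability at most
\[
\sum_i\bigl(e^{\eta_np^i_n}+e^{\eta_nq^i_n}\bigr)=O\bigl(e^{-\eta(t+R-n)/6}+e^{-\eta R/12}\bigr).
\]
In this stage $t+R-n\ge K/\eta$, so these bounds sum to $\bigl(O(e^{-K/6})+o(1)\bigr)/\eta$. For large $K$ and $t$, this is at most $m/4$.

Except with probability $e^{-m/2}$, there are thus at most $m$ stray rounds. In that case $x_n$ is within $O(e^{-K/6})+o(1)$ of $(k,k,k)$ throughout the stage, and at round $t_1$
\[
|\lambda p^1+K|\le1,\qquad |q^1+5R|\le R/100+o(R),\qquad D(p,q)\le(1+O(\gamma))\,\delta/\eta .
\]

\medskip\noindent\emph{Stage 2: crossing the cube.}
Define $X_n=\bigl(\lambda p^i_n,\ \lambda(q^i_n-q^1_{t_1})\bigr)_{i=1,2,3}$. Let $X(\tau)$ solve \eqref{eq:ode} with $X(0)=X_{t_1}$. Its initial spread is at most $2\delta\le\delta_0$, so Lemma~\ref{lem:cross} applies and gives a time $T\le6K+3$. Put $t_2=t_1+\lceil T/\lambda\rceil$.

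This stage has $O(K/\lambda)=o(t)$ rounds. Whatever is played in them, we have $|\lambda p^i_n|=O(K)$ and $q^i_n\le-4R$, and \eqref{eq:reg} gives $\eta_n/\lambda=1+o(1)$. Hence
\[
x^i_n(k+2)=o(1),\qquad x^i_n(k+1)=\sigma(\lambda p^i_n)+o(1).
\]
Let $V$ be the vector field in \eqref{eq:ode}, which is bounded and Lipschitz. Since the players sample independently, \eqref{eq:fg} gives
\[
X_{n+1}=X_n+\lambda\bigl(V(X_n)+o(1)+\xi_n\bigr),
\]
where the $\xi_n$ are martingale differences bounded by an absolute constant.

By the maximal Azuma--Hoeffding inequality, for any fixed $\alpha>0$, all partial sums of $\lambda\xi_n$ in this stage are at most $\alpha$ in size, except with probability $O\bigl(e^{-\Omega(\alpha^2/(K\lambda))}\bigr)$. On this event, Gronwall's inequality gives
\[
\bigl|X_n-X(\lambda(n-t_1))\bigr|\le e^{O(K)}(\alpha+o(1)).
\]
Choose $\alpha$, depending only on $\gamma,\delta,K$, so that the right side is at most $\gamma\delta$ for large $t$. By Lemma~\ref{lem:cross}, $x_n$ is then within $O(\delta)+o(1)$ of $\Gamma$ throughout the stage.

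Write $(\bar p,\bar q)=(q-p,-p)$ for the coordinates in base $k+1$, and put $L=-\bar p^1_{t_2}$. At round $t_2$, Lemma~\ref{lem:cross} and $\lambda\ge\eta/3$ give
\[
D(\bar p,\bar q)\le\bigl(\tfrac45+O(\gamma)\bigr)\delta/\eta,\qquad
\bar q^i=-K/\lambda+O(\delta/\eta),\qquad |L-5R|\le R/50 .
\]

\medskip\noindent\emph{Stage 3: leaving the cube.}
Let $t'=t_2+\lfloor L/5\rfloor$. Call a round in $[t_2,t')$ stray if its profile is not $(k+1,k+1,k+1)$. Every other round adds $(1,-4)$ to each $(\bar p^i,\bar q^i)$. Until there have been more than $m$ stray rounds,
\[
\bar q^i_n\le-K/\eta-4(n-t_2)+O(\delta/\eta),\qquad \bar p^i_n\le-3R .
\]
As in Stage 1, the conditional probabilities of stray rounds sum to $\bigl(O(e^{-K/6})+o(1)\bigr)/\eta\le m/4$. Except with probability $e^{-m/2}$, there are at most $m$ stray rounds, and $x_n$ stays within $O(e^{-K/6})+o(1)$ of $(k+1,k+1,k+1)$.

In that case both $\bar p^1_{t'}$ and $\bar q^1_{t'}$ equal $-4L/5+o(R)$. With $R'=-\bar p^1_{t'}$, for large $t$ we get
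\[
3.9R\le R'\le4.1R,\qquad 1.9R\le t'-t\le2.1R,\qquad |\bar q^1_{t'}+R'|\le R'/100 .
\]
Since $R/2\le t\le R$, it follows that $R'/2\le t'\le R'$ and $2t\le t'\le6t$. For small enough $\gamma$, the spread at round $t'$ is at most
\[
\bigl(\tfrac45+O(\gamma)\bigr)\delta/\eta\le\delta/\eta\le\delta/\eta_{t'} .
\]
So $t'$ is a checkpoint for $k+1$.

Taking $\delta$ small and $K$ large keeps $x_n$ within $\rho$ of $\Gamma$ in all three stages. At most $2m+\lceil T/\lambda\rceil=O(K/\eta)$ rounds are not unanimous. The three exceptional probabilities sum to at most $Ce^{-c/\eta}$, where $c$ and $C$ depend only on $\gamma$, $\delta$ and $K$. None of these constants depends on the schedule.
\end{proof}

For the remaining proof we use the small twist theorem.

\begin{thm}[\citealp{Moser62}]\label{thm:moser}
Let $\omega$ be smooth on $[I_1,I_2]$, with $\omega'\neq0$. There are $\ell\in\mathbb N$ and $\gamma_0>0$ such that the following holds for every $\varepsilon\in(0,1]$. Let
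\[
\Phi(\psi,I)=\bigl(\psi+\varepsilon\omega(I)+\varepsilon F_1(\psi,I),\ I+\varepsilon F_2(\psi,I)\bigr)
\]
be a smooth map on the annulus $(\real/2\pi\mathbb Z)\times[I_1,I_2]$, with $\|F_1\|_{C^\ell}+\|F_2\|_{C^\ell}<\gamma_0$. Suppose that every closed curve in the annulus that is a graph over $\psi$ meets its image. Then $\Phi$ has an invariant curve of this form.
\end{thm}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rep}}]
For $0<\varepsilon<1/7$, each $h_i$ in \eqref{eq:h} has the sign of $s_js_l$. So the game is nondegenerate with ordinal potential $s_1s_2s_3$, and so is every nearby game.

Let $y_i\in(-1,1)$ be the expectation of $s_i$. The replicator is $\dot y_i=(1-y_i^2)h_i(y)$. Since $h_i$ does not depend on $y_i$, this flow preserves the measure $\prod_i dy_i/(1-y_i^2)$. The same holds in every $2\times2\times2$ game.

\medskip\noindent\emph{Rescaling.}
Put $y=\varepsilon^2v$ and $\tau=\varepsilon t$. Then
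\[
\frac{dv_i}{d\tau}=(1-\varepsilon^4v_i^2)\bigl((Lv)_i+\varepsilon(v_jv_l-1)\bigr),\qquad
Lv=\bigl(3(v_3-v_2),\ 3(v_1-v_3),\ v_1-v_2\bigr).
\]
Let $(\pi_1,\pi_2,\pi_3)=(-1,-1,3)$. These weights sum to $1$. Define
\[
z=\sum_i\pi_iv_i,\qquad \xi=v-z(1,1,1),\qquad E=z^2-\sum_i\pi_iv_i^2 .
\]
Then $\xi_3=(\xi_1+\xi_2)/3$ and $E=\frac23(\xi_1^2-\xi_1\xi_2+\xi_2^2)$, which is positive definite in $(\xi_1,\xi_2)$.

For $\varepsilon=0$ the flow preserves $z$ and $E$, and $(\xi_1',\xi_2')=(\xi_1-2\xi_2,\ 2\xi_1-\xi_2)$. This is a rotation of frequency $\sqrt3$ on the ellipses of constant $E$. Let $\vartheta$ be its phase, so that $(z,E,\vartheta)$ are coordinates on $\{E>0\}$.

\medskip\noindent\emph{Averaging.}
Denote averages over $\vartheta$ by $\langle\cdot\rangle$. Monomials of odd degree in $\xi$ average to zero. The inverse of the matrix of $E$ is $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, so $\langle\xi_1^2\rangle=\langle\xi_2^2\rangle=E$ and $\langle\xi_i\xi_j\rangle=E/2$ for all $i\ne j$. Hence
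\[
\langle v_iv_j\rangle=z^2+E/2\quad(i\ne j),\qquad \langle v_1v_2v_3\rangle=z^3+3zE/2 .
\]
To first order in $\varepsilon$, the derivatives of $z$ and of $\sum_i\pi_iv_i^2$ are $\varepsilon\sum_i\pi_i(v_jv_l-1)$ and $\varepsilon(2v_1v_2v_3-2z)$. The averaged equations, with the factor $\varepsilon$ removed, are therefore
\begin{equation}\label{eq:avg}
z'=z^2+E/2-1,\qquad E'=-2zE .
\end{equation}

System \eqref{eq:avg} is Hamiltonian, with $H=E(z^2+E/4-1)$. In the region $0<E<4(1-z^2)$, the only critical point of $H$ is its minimum $H(0,2)=-1$. Each level $H=h\in(-1,0)$ in this region is thus a closed orbit around $(0,2)$.

The boundary of the region contains the rest points $(\pm1,0)$, so the period tends to infinity as $h\uparrow0$. In particular, the period is not constant. Choose a closed annulus of these orbits on which its derivative does not vanish. Let $B\subset\{E>0\}$ be the closed disc enclosed by the outer boundary of the annulus.

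\medskip\noindent\emph{An invariant curve.}
On compact subsets of $\{E>0\}$ we have $\vartheta'=\sqrt3+O(\varepsilon)$. So for small $\varepsilon$ the return map $\Phi$ to the section $\vartheta=0$ is defined on $B$. By smooth dependence on $\varepsilon$, it equals the time-$(2\pi\varepsilon/\sqrt3)$ map of \eqref{eq:avg}, up to an error $O(\varepsilon^2)$ in $C^\ell$. In action-angle coordinates on the annulus, $\Phi$ therefore has the form in Theorem~\ref{thm:moser}, with $\omega'\ne0$ and $F_1,F_2=O(\varepsilon)$ in $C^\ell$.

The map $\Phi$ preserves a smooth positive measure, namely the flux of the invariant volume. A curve that is a graph over $\psi$ bounds a disc containing $(0,2)$, and for small $\varepsilon$ the image of this disc also contains $(0,2)$. The two discs have equal measure, so their boundaries must meet.

Fix $\varepsilon$ small enough that these conclusions hold and $\|F_1\|_{C^\ell}+\|F_2\|_{C^\ell}<\gamma_0$. The return map depends smoothly on the payoffs, and volume is preserved in every game. So the hypotheses of Theorem~\ref{thm:moser} hold for all games in an open neighborhood of \eqref{eq:h}.

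For each such game we obtain an invariant curve, and the open disc it bounds is invariant under $\Phi$. The trajectories through this disc fill an open set. They remain forever in a compact subset of the interior on which $\vartheta'>0$. This compact set contains no rest point, so it lies at a positive distance from the closed set of Nash equilibria.
\end{proof}

\end{document}
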